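\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\w}{\widetilde}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\mon}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Moment-angle complexes associated to connected sums]
{On the cohomology of moment-angle complexes associated to connected sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{moment-angle complex; Gorenstein* complex; connected sum; pseudomanifold}
\subjclass[2020]{Primary 13F55, 57S12; Secondary 55U10}

\begin{abstract}
Fan and Wang computed the cohomology ring of the moment-angle complex of a
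connected sum of two Gorenstein* complexes. We give a short proof of their
formula, based on a single exact sequence of cochain complexes. It uses neither
Alexander duality nor Poincar\'e duality, and it treats integer and field
coefficients together. It also shows that the formula holds for all orientable
pseudomanifolds.
\end{abstract}
\maketitle

\section{Introduction and main results}

Moment-angle manifolds first appeared in toric topology in the work of Davis and
Januszkiewicz \cite{DJ}, as spaces attached to simple polytopes. Buchstaber and
Panov extended the definition to give a space $\ZZ_K$ for every simplicial
complex $K$; see \cite{BP}. A recurring problem is to follow the change in
$\ZZ_K$ under a combinatorial operation on $K$. The operation considered here is
the connected sum.

The coefficient ring $\kk$ is either $\mathbb Z$ or a field, and is usually left
out of the notation. The ring $H^*(\ZZ_K)$ is the cohomology of a finite Koszul
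algebra \cite{BBP,Fr}, and by Hochster's formula \cite{Ho} it is additively a sum
of cohomology groups of full subcomplexes. For polytopal $K$, the manifold
$\ZZ_{K\#\partial\Delta^n}$ was identified by Gitler and L\'opez de Medrano
\cite{GL} under a bound on the number of vertices, and by Chen, Fan and Wang
\cite{CFW} without that bound. Other work on connected sums concerns Betti
numbers \cite{CK}, face rings \cite{MM} and minimal resolutions \cite[\S7]{AB}.
For two arbitrary Gorenstein* summands the cohomology ring was found by Fan and
Wang \cite[Theorems 1.1 and 4.2]{FW}. The purpose of this paper is to reprove
their theorem, which reads as follows. The operation $G$ is recalled in
Construction \ref{cons:G}.

\begin{thm}[Fan--Wang; see Theorem \ref{thm:main}]\label{thm:a}
Let $n\geq2$. For $i=1,2$ let $K_i$ be Gorenstein* over $\kk$, of dimension
$n-1$ and with $m_i$ vertices. For every connected sum $K=K_1\#K_2$ there is an
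isomorphism of graded $\kk$-algebras
\begin{equation}\label{eq:main}
\w H^*(\ZZ_K)\cong
\Big(G^{m_2-n}\big(\w H^*(\ZZ_{K_1})\big)\times
G^{m_1-n}\big(\w H^*(\ZZ_{K_2})\big)\times\w H^*(M)\Big)\Big/\,\mathcal I .
\end{equation}
Here
\begin{gather*}
M=\overset{m_1+m_2-2n}{\underset{s=2}{\#}}\lambda(s)\,
\big(S^{s+1}\times S^{m_1+m_2-s-1}\big),\\
\lambda(s)=\tbinom{m_1+m_2-2n}{s}-\tbinom{m_1-n}{s}-\tbinom{m_2-n}{s},
\end{gather*}
and the ideal $\mathcal I$ is generated by $([Z_1],0,-[M])$ and
$(0,[Z_2],-[M])$, where $[Z_1]$, $[Z_2]$, $[M]$ generate the top degrees of the
three factors.
\end{thm}

The proof in \cite{FW} first computes the rings of three auxiliary complexes,
obtained by gluing two simplices, a simplex and a complex, and two complexes
along a face. (Such gluings were studied at the level of spaces by Grbi\'c and
Theriault \cite[\S7]{GT}.) It then removes the common facet, distinguishing five
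types of full subcomplexes and using Alexander duality. Finally it uses
Poincar\'e duality to correct generators until the unwanted products vanish,
with an additional argument over $\mathbb Z$.

We work directly with the cochains of $K$ and choose a base simplex in each full
subcomplex of $K_i$. The cochains vanishing on the base simplices form two
subalgebras whose product is zero. The quotient by them consists of the cochains
of simplices and spheres, and its connecting homomorphism yields at once the
relations defining $G$ and the relation $[Z_1]=[Z_2]$. The same base points
determine generators for $\w H^*(M)$ that need no correction. The indexing of
these generators by complementary sets of vertices is taken from \cite{FW}.

\S\ref{sec:2} fixes notation and recalls the Koszul algebra. In \S\ref{sec:3} we
isolate the one property of Gorenstein* complexes that is needed, and in
\S\ref{sec:4} we prove the formula for all complexes with that property. This
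also gives the following extension.

\begin{thm}[see Theorem \ref{thm:main}]\label{thm:b}
Formula \eqref{eq:main} remains true if $K_1$ and $K_2$ are any
$\kk$-orientable pseudomanifolds of dimension $n-1\geq1$.
\end{thm}

\section{Preliminaries}\label{sec:2}

\subsection{Simplicial complexes}
Let $L$ be a simplicial complex with finite ordered vertex set $W$. For
$I\subseteq W$, the full subcomplex $L_I$ consists of the simplices of $L$
contained in $I$. Maximal simplices are \emph{facets}, and $L$ is \emph{pure} if
they all have the same dimension. In that case the simplices of one dimension
less are \emph{ridges}.

\begin{Def}
Let $K_1,K_2$ be pure complexes of the same dimension whose vertex sets intersect
exactly in a common facet $\sigma$. Their \emph{connected sum} is
$K_1\#K_2=(K_1\cup K_2)\setminus\{\sigma\}$.
\end{Def}

\subsection{Cohomology rings of moment-angle complexes}
The \emph{moment-angle complex} of $L$ is
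$\ZZ_L=\bigcup_{\tau\in L}(D^2)^\tau\times(S^1)^{W\setminus\tau}$. Write
$u_I=\prod_{j\in I}u_j$, in increasing order, and $v_\tau=\prod_{j\in\tau}v_j$.
The \emph{Koszul algebra} of $L$ is the differential graded algebra
\[
R(L)=\big(\Lambda[u_j:j\in W]\otimes\kk[v_j:j\in W]\big)\big/
\big(u_jv_j,\ v_j^2,\ v_\tau\text{ for }\tau\notin L\big),
\]
with $\deg u_j=1$, $\deg v_j=2$, $du_j=v_j$ and $dv_j=0$. It has a basis of
monomials
\[
\mon I\tau=u_{I\setminus\tau}v_\tau,\qquad \tau\in L,\quad\tau\subseteq I\subseteq W.
\]
We call $I$ the \emph{support}, $\tau$ the \emph{face} and $|\tau|$ the
\emph{weight} of this monomial. Its degree is $|I|+|\tau|$. The differential
keeps the support and adds one vertex to the face. The product of $\mon I\tau$
and $\mon{I'}{\tau'}$ is $\pm\mon{I\cup I'}{\tau\cup\tau'}$ if
$I\cap I'=\varnothing$ and $\tau\cup\tau'\in L$, and is zero otherwise. Let
$R_I(L)$ be the part of support $I$, and put
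$R^+(L)=\bigoplus_{I\ne\varnothing}R_I(L)$.

\begin{thm}[{\cite{BBP,Fr}; see \cite[\S\S3.2, 4.5]{BP}}]\label{thm:BP}
As graded algebras, $\w H^*(\ZZ_L)\cong H(R^+(L))$. After a change of signs in
the basis, $R_I(L)$ is the augmented cochain complex of $L_I$, with $\mon I\tau$
corresponding to the cochain $\tau^*$ dual to $\tau$.
\end{thm}

Thus the classes of support $I$ and weight $w$ form $\w H^{w-1}(L_I)$. In
particular, $\w H^*(\ZZ_L)$ is concentrated in weights $w\geq1$.

We shall regard elements of weight one as functions. Write
$du_J=\sum_{j\in J}e_j$ with $e_j=\pm\mon J{\{j\}}$, and identify a function
$x\colon J\to\kk$ with $\sum_jx(j)e_j\in R_J(L)$. Then the coboundaries are the
constant functions. The cocycles are the functions that are constant on each
simplex of $L_J$, because $d^2u_J=0$ forces an edge $\{j,j'\}$ to occur with
opposite signs in $de_j$ and $de_{j'}$.

\section{Gorenstein* complexes and the top class}\label{sec:3}

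A complex is \emph{Gorenstein* over $\kk$} if the link of each simplex,
including the empty one, has the $\kk$-homology of a sphere of the same dimension
as that link (see \cite[Theorem II.5.1]{St}). A pure complex $L$ of dimension
$n-1$ is a \emph{pseudomanifold} if every ridge lies in exactly two facets and
any two facets are joined by a chain of facets in which neighbours share a ridge.
It is \emph{$\kk$-orientable} if $\w H^{n-1}(L)\cong\kk$. We need only the
following condition, where $n\geq2$.
\begin{itemize}
\item[$(*)$] $L$ is pure of dimension $n-1$, $\w H^{n-1}(L)\cong\kk$, and
$[\tau^*]$ generates this module for every facet $\tau$.
\end{itemize}

\begin{lem}\label{lem:star}
Gorenstein* complexes over $\kk$ and $\kk$-orientable pseudomanifolds of
dimension $n-1\geq1$ satisfy $(*)$.
\end{lem}

\begin{proof}
A Gorenstein* complex is Cohen--Macaulay, so it is pure and its facets are
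connected through ridges \cite[\S11]{Bj}. The link of a ridge is two points, so
it is a pseudomanifold, and it is clearly $\kk$-orientable. In a pseudomanifold
the coboundary of the dual of a ridge is $\pm\tau^*\pm\tau'^*$, where
$\tau,\tau'$ are the facets containing it. Hence the classes $[\tau^*]$, which
span $\w H^{n-1}(L)$, all agree up to sign.
\end{proof}

\begin{lem}\label{lem:top}
Suppose $L$ satisfies $(*)$. The weight $n$ part of $\w H^*(\ZZ_L)$ is free of
rank one, generated by $[\mon W\tau]$ for any facet $\tau$. It is also the part
of top degree.
\end{lem}

\begin{proof}
Let $I\neq W$. The restriction $\w H^{n-1}(L)\to\w H^{n-1}(L_I)$ is onto, since
$\dim L=n-1$. It kills the generator $[\tau^*]$ if $\tau$ is a facet with a
vertex outside $I$. So $\w H^{n-1}(L_I)=0$. The rest is $(*)$ and the formula for
the degree of a monomial.
\end{proof}

The next lemma is a cochain version of a classical fact: in a manifold, the class
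dual to a path from $b$ to $a$ pairs with a function by taking the difference of
its values at the two ends.

\begin{lem}\label{lem:path}
Suppose $L$ satisfies $(*)$, and let $\omega$ generate the top degree of
$\w H^*(\ZZ_L)$. Given $a,b\in J\subsetneq W$, there is a class $\beta$ of
support $W\setminus J$ and weight $n-1$ such that
\[
\beta\cdot[x]=\big(x(a)-x(b)\big)\,\omega
\]
for every cocycle $x$ of support $J$ and weight one.
\end{lem}

\begin{proof}
Choose facets $\tau\ni a$ and $\tau'\ni b$, and multiples $t$ of $\mon W\tau$ and
$t'$ of $\mon W{\tau'}$ that both represent $\omega$. Then $t-t'=dc$ for some
$c\in R_W(L)$ of weight $n-1$. Write $c=zu_J+c'$, where
$z\in R_{W\setminus J}(L)$ and all faces occurring in $c'$ meet $J$. With
$\varepsilon=(-1)^{\deg z}$ we have
\begin{equation}\label{eq:stokes}
t-t'=(dz)\,u_J+\varepsilon z\,du_J+dc'.
\end{equation}
The terms whose faces avoid $J$ are exactly those of $(dz)u_J$, so $dz=0$.

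Given $x$, let $\Phi$ be the linear operator that multiplies a monomial whose
face $\rho$ meets $J$ by the constant value of $x$ on $\rho\cap J$. On such
monomials $\Phi$ commutes with $d$, since $d$ only enlarges faces. Also
$\Phi(z\,du_J)=zx$. Applying $\Phi$ to \eqref{eq:stokes} gives
\[
x(a)\,t-x(b)\,t'=\varepsilon zx+d\Phi(c').
\]
So $\beta=\varepsilon[z]$ has the required property.
\end{proof}

\section{$H^*(\ZZ_{K_1\#K_2})$ for complexes satisfying $(*)$}\label{sec:4}

\begin{cons}[{\cite[Construction 4.1]{FW}}]\label{cons:G}
Let $B$ be a positively graded commutative algebra whose top degree is free on
one generator $t$. Put $G(B)=(B\otimes\Lambda[u])/(t\otimes1)$ with $\deg u=1$.
The $r$-th iterate of this operation is
\[
G^r(B)=\big(B\otimes\Lambda[u_1,\dots,u_r]\big)\big/
\operatorname{span}\big\{t\otimes u_C: C\subsetneq\{1,\dots,r\}\big\}.
\]
\end{cons}

By Lemma \ref{lem:star}, the following statement contains Theorems \ref{thm:a}
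and \ref{thm:b}.

\begin{thm}\label{thm:main}
Let $K_1$ and $K_2$ be complexes of dimension $n-1\geq1$ satisfying $(*)$, with
$m_1$ and $m_2$ vertices. Then \eqref{eq:main} holds for $K=K_1\#K_2$.
\end{thm}

We prepare the proof with two propositions. Let $\sigma$ be the common facet, let
$\sigma\sqcup A_i$ be the vertex set of $K_i$, and order
$V=\sigma\sqcup A_1\sqcup A_2$. Each ridge in $\sigma$ lies in another facet of
$K_i$, as otherwise $\sigma^*$ would be a coboundary. Hence $A_i\neq\varnothing$,
and $K$ is pure with vertex set $V$. Note that $K$ and $K_i$ have the same
simplices meeting $A_i$, and that no simplex meets both $A_1$ and $A_2$.

Call $J\subseteq V$ \emph{mixed} if it avoids $\sigma$ and meets both $A_1$ and
$A_2$. There are $\lambda(s)$ mixed sets of size $s\geq2$. For $I\subseteq V$
define the \emph{base simplex}
\[
b_i(I)=\begin{cases}
I\cap\sigma&\text{if }I\cap\sigma\neq\varnothing\text{ or }I\cap A_i=\varnothing,\\
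\{\min(I\cap A_i)\}&\text{otherwise.}
\end{cases}
\]
Consider the differential algebras
\[
S_i=R^+(K_i)\otimes\Lambda[u_j:j\in A_{3-i}],\qquad du_j=0\ \text{ for }j\in A_{3-i},
\]
with cohomology
\[
E_i=\w H^*(\ZZ_{K_i})\otimes\Lambda[u_j:j\in A_{3-i}].
\]
A basis of $S_i$ consists of the monomials $\mon I\tau$ with $\tau\in K_i$,
$\tau\subseteq I\subseteq V$ and $I\cap(\sigma\cup A_i)\neq\varnothing$. Let
$P_i$ be the span of those with $\tau\not\subseteq b_i(I)$. Their faces all meet
$A_i$, so we may also view $P_i$ inside $R^+(K)$.

\begin{prop}\label{prop:P}
\begin{enumerate}[\rm(1)]
\item $P_i$ is a differential subalgebra of both $S_i$ and $R^+(K)$, with the
same operations in each. Moreover $H(P_i)=E_i$, and $P_1P_2=0$ in $R^+(K)$.
\item The cohomology of the complex $Q=R^+(K)/(P_1\oplus P_2)$ is free. It has
one generator $p_J$ of support $J$ and weight $1$ for each mixed $J$, and one
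generator $q_I$ of support $I$ and weight $n-1$ for each $I\supseteq\sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The two differentials and the two products agree on $P_i$, because $K$ and
$K_i$ have the same simplices meeting $A_i$. The differential enlarges faces, so
it preserves $P_i$. A nonzero product of two monomials of $P_i$ has a face that
meets $A_i$ and has at least two vertices. Such a face lies in no base simplex,
so the product is in $P_i$. In each support $I$ occurring in $S_i$, the quotient
$S_i/P_i$ is the augmented cochain complex of the nonempty simplex $b_i(I)$. It
is therefore acyclic, and $H(P_i)=E_i$. Finally $P_1P_2=0$, since no simplex
meets both $A_1$ and $A_2$.

(2) In support $I\neq\varnothing$, $Q$ is the augmented cochain complex of the
subcomplex of $K$ formed by the simplices contained in $b_1(I)$ or in $b_2(I)$.
This subcomplex is two points if $I$ is mixed, $\partial\sigma$ if
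$I\supseteq\sigma$, and a nonempty simplex otherwise.
\end{proof}

We take $p_J$ to be the class of the function equal to $1$ on $b_1(J)$ and to $0$
on $b_2(J)$. We take $q_I$ to be the class of $\mon I\rho$, for a fixed ridge
$\rho\subset\sigma$. Let $F\subseteq H(Q)$ be the span of the $p_J$ and
$q_{V\setminus J}$ with $J$ mixed, and put
\[
D=\Big(G^{m_2-n}\big(\w H^*(\ZZ_{K_1})\big)\times
G^{m_1-n}\big(\w H^*(\ZZ_{K_2})\big)\Big)\Big/\big([Z_1],-[Z_2]\big).
\]
The generators $[Z_1]$ and $[Z_2]$ are specified in the next proof; see also
Remark \ref{rem:gen}.

\begin{prop}\label{prop:seq}
There is an exact sequence preserving supports and weights
\[
0\longrightarrow D\longrightarrow\w H^*(\ZZ_K)\xrightarrow{\ \pi\ }F\longrightarrow0,
\]
in which the first map is an algebra homomorphism induced by the inclusions of
$P_1$ and $P_2$. The complex $K$ satisfies $(*)$, and the top degree of
$\w H^*(\ZZ_K)$ is generated by the common image $\omega$ of $[Z_1]$ and $[Z_2]$.
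\end{prop}

\begin{proof}
Proposition \ref{prop:P} gives a long exact sequence
\[
H(Q)\xrightarrow{\ \delta\ }E_1\times E_2\longrightarrow\w H^*(\ZZ_K)
\xrightarrow{\ \pi\ }H(Q)\xrightarrow{\ \delta\ }E_1\times E_2
\]
whose second arrow is multiplicative. We compute $\delta$.

For mixed $J$, the indicator function of $J\cap A_1$ is a cocycle in $R_J(K)$
that lifts $p_J$. So $\delta p_J=0$.

For $I\supseteq\sigma$, write $d\mon I\rho=y_1+y_2$ in $R(K)$, with $y_i\in P_i$.
In $S_i$ we have instead $d\mon I\rho=y_i\pm\mon I\sigma$, with the same sign for
both $i$. Hence $\delta q_I=\pm(\theta_1(I),\theta_2(I))$, where
$\theta_i(I)\in E_i$ is the class of $\mon I\sigma$. Let
$t_i=[\mon{\sigma\cup A_i}\sigma]$. By Lemma \ref{lem:top}, $t_i$ generates the
top degree of $\w H^*(\ZZ_{K_i})$, and
\[
\theta_i(I)=\begin{cases}
\pm\,t_i\otimes u_{I\cap A_{3-i}}&\text{if }A_i\subseteq I,\\
0&\text{otherwise.}
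\end{cases}
\]
So $\delta q_I=0$ exactly when $V\setminus I$ is mixed. Up to sign, the remaining
$\delta q_I$ are
\[
(t_1\otimes u_C,\,0)\ \ (C\subsetneq A_2),\qquad
(0,\,t_2\otimes u_C)\ \ (C\subsetneq A_1),\qquad
(\theta_1(V),\theta_2(V)).
\]
They are linearly independent, so $\ker\delta=F$. They are also the defining
relations of $D$, with $[Z_1]=\theta_1(V)$ and $[Z_2]=-\theta_2(V)$. This proves
exactness.

Since $F$ has nothing in weight $n$, the weight $n$ part of $\w H^*(\ZZ_K)$ is
that of $D$, which is free on $\omega$. A facet $\tau$ of $K$ is a facet of some
$K_i$ other than $\sigma$. Then $\mon V\tau$ lies in $P_i$ and represents a unit
multiple of $[Z_i]$, by Lemma \ref{lem:top}. So $K$ satisfies $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Regard $D$ as a subalgebra of $\w H^*(\ZZ_K)$. For each mixed $J$ write
$b_i(J)=\{a_i\}$. Let $\alpha_J$ be the class of the indicator function of
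$J\cap A_1$. Let $\beta_J$ be the class given by Lemma \ref{lem:path} for $K$,
$J$ and the vertices $a_1,a_2$. We claim that, for all mixed $J$ and $J'$,
\begin{equation}\label{eq:prod}
\alpha_JD=\beta_JD=0,\quad
\alpha_J\alpha_{J'}=\beta_J\beta_{J'}=0,\quad
\beta_J\alpha_{J'}=\begin{cases}\omega&\text{if }J=J',\\0&\text{if }J\ne J'.\end{cases}
\end{equation}

Constant functions are coboundaries, so $\alpha_J$ is also represented by minus
the indicator function of $J\cap A_2$. Thus it has one representative with all
faces in $A_1$ and another with all faces in $A_2$. The first annihilates $P_2$
and the second annihilates $P_1$, so $\alpha_JD=0$. Using the first kind of
representative for $\alpha_J$ and the second for $\alpha_{J'}$ gives
$\alpha_J\alpha_{J'}=0$.

The class $\beta_J$ has weight $n-1$ and support $V\setminus J$. There are no
classes of weight greater than $n$, and those of weight $n$ have support $V$.
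Hence $\beta_J$ annihilates every homogeneous class except possibly those of
weight one and support $J$. This gives $\beta_J\beta_{J'}=0$, and
$\beta_J\alpha_{J'}=0$ for $J'\neq J$. For a cocycle $x$ of weight one and
support $J$ we have $\beta_J[x]=(x(a_1)-x(a_2))\omega$. In particular
$\beta_J\alpha_J=\omega$. If $x\in P_i$, then $x$ vanishes at the base vertex
$a_i$ and on all of $J\cap A_{3-i}$, so $\beta_J[x]=0$. Hence $\beta_JD=0$, and
\eqref{eq:prod} is proved.

Next we check that the $\alpha_J$ and $\beta_J$ lift a basis of $F$. We have
$\pi(\alpha_J)=p_J$, and $\pi(\beta_J)=c\,q_{V\setminus J}$ for some $c\in\kk$.
Let $y$ be a homogeneous lift of $q_{V\setminus J}$. Then $\beta_J-cy\in D$, so
$\omega=\beta_J\alpha_J=c\,y\alpha_J$. As $y\alpha_J$ has weight $n$, it is a
multiple of $\omega$, and therefore $c$ is a unit. Consequently
\[
\w H^*(\ZZ_K)=D\oplus N,
\]
where $N$ is free on the $\alpha_J$ and $\beta_J$.

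The degrees of $\alpha_J$ and $\beta_J$ are $|J|+1$ and $m_1+m_2-|J|-1$, and
there are $\lambda(s)$ mixed sets of size $s$. So \eqref{eq:prod} identifies
$N\oplus\kk\omega$ with the algebra $\w H^*(M)$, with $\omega$ corresponding to
$[M]$. This subalgebra annihilates $D$ and meets it exactly in $\kk\omega$. Thus
\[
\w H^*(\ZZ_K)\cong\big(D\times\w H^*(M)\big)\big/(\omega,-[M]),
\]
which is \eqref{eq:main}.
\end{proof}

\begin{rem}\label{rem:gen}
The right side of \eqref{eq:main} does not depend on the choice of $[Z_1]$,
$[Z_2]$ and $[M]$, because each factor has an automorphism multiplying its top
class by any given unit. For the first two factors, rescale one exterior
generator. For the third, rescale $[M]$ and all the $\beta_J$.
\end{rem}

\begin{rem}
For generalized homology spheres, Fan and Wang conjecture that the decomposition
\eqref{eq:main} comes from a homeomorphism between $\ZZ_K$ and a connected sum of
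manifolds \cite[Conjecture 1.2]{FW}. The argument above is purely cohomological
and does not settle that conjecture.
\end{rem}

\end{document}
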